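\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\D}{\mathbb D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\bB}{\mathbf B}
\newcommand{\bR}{\mathbf R}
\newcommand{\bN}{\mathbf N}
\newcommand{\bS}{\mathbf S}
\newcommand{\m}{\mathbf m}
\newcommand{\s}{\mathfrak s}
\newcommand{\1}{\mathbf 1}
\newcommand{\Qd}{\mathrm{Qd}}

\title{Constructing Brownian surfaces from continuum random labelled maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
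\maketitle

\begin{abstract}
We construct the Brownian surface of genus $g$ with $k$ uniform points as the quotient of an explicit continuum labelled map with $k$ faces. The volume is fixed, the delays of the points can take any prescribed values, and the faces are sent onto the delayed Voronoï cells. When the delays vanish, we get the standard Brownian surface, with no bias and no conditioning. This extends Mourichoux's construction of the biased Brownian sphere from a random unicycle. We then let the delay vary on a single surface. On the sphere with two points, the cells meet along a Jordan curve except at a countable dense set of delays, where they overlap on an open set. This confirms a prediction of Mourichoux.
\end{abstract}

\tableofcontents

\section{Introduction}

The Brownian surface $(\cS_g,D,\mu)$ is the random compact metric space of unit volume that describes large uniform bipartite quadrangulations of genus $g$ \cite{LG13,Mi13,BM}. Its usual construction singles out one point and records the distances to it. In the discrete setting, the Miermont bijection \cite{Mi09} does this for $k$ points, each with its own delay, and encodes the quadrangulation by a labelled map with $k$ faces. Mourichoux \cite{Mo} found a continuum version of this bijection for $g=0$ and $k=2$. The quotient of a continuum random labelled unicycle is the Brownian sphere biased by the distance between the two points, and it comes with a uniformly random delay. The same paper prescribes the delay and the distance at the price of a random volume, and suggests that its methods should apply to other values of $g$ and $k$.

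Our aim is to remove all of these restrictions together. Let $x_1,\dots,x_k$ be independent points with law $\mu$, and write $\bS_g=(\cS_g,D,\mu,x_1,\dots,x_k)$. A vector of delays is an element of $\D=\{\delta\in\R^k:\delta_1=0\}$. It is \textbf{admissible} if $|\delta_i-\delta_j|<D(x_i,x_j)$ for all $i\ne j$, and its \textbf{delayed Voronoï cells} are
\[\Theta_i=\{z\in\cS_g: D(z,x_i)+\delta_i\le D(z,x_j)+\delta_j\text{ for all }j\}.\]
For every $(g,k)\neq(0,1)$ and every $\delta\in\D$, we define an explicit measure $\bB_\delta$ on continuum labelled maps $\m$ of genus $g$, with $k$ faces and volume $1$. Our main result, Theorem \ref{fixed}, states that their quotients $S(\m)$ satisfy
\[\bB_\delta\big[F(S(\m))\big]=c_{g,k}\,\E\big[F(\bS_g)\,\1_{\{\delta\text{ is admissible}\}}\big],\]
with an explicit constant $c_{g,k}$. Theorem \ref{cells} adds that the faces of $\m$ are sent exactly onto the cells $\Theta_i$. For $\delta=0$ the indicator equals $1$, so this constructs the standard Brownian surface together with its Voronoï tessellation.

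Integrating over $\delta$ gives a construction of biased Brownian surfaces, Theorem \ref{biased}, whose case $(g,k)=(0,2)$ is the main theorem of \cite{Mo}. We prove this integrated version first. It yields the identity above only for almost every $\delta$, and so says nothing about $\delta=0$. To reach every $\delta$, we must show that no mass is lost on degenerate labelled maps. We do this by relating such maps to short essential loops, which do not depend on the delays. A variant of the construction gives the Brownian sphere with prescribed distance, delay and volume (Theorem \ref{distance}).

One may then ask whether the description of the cells holds for all delays at once on a single surface. Theorem \ref{exceptional} shows that it does not. For two points, there is a random countable dense set of \textbf{exceptional delays} at which the two cells share an open set, and these overlaps carry all the volume of the surface. On the sphere, the cells meet along a Jordan curve at every other delay. This proves the statement conjectured in \cite[Section 6.2]{Mo}.

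Several earlier works are close to this one. The decomposition of labelled maps along schemes comes from \cite{CMS,Mi09,Be10}. Our metric input is the scaling limit of quadrilaterals with geodesic sides of Bettinelli and Miermont \cite{BM}, and Lemma \ref{merge} is a version of their shortcut argument for gluings along geodesics. From \cite{Mo} we borrow the comparison of two scaling limits, the Palm description of the trees that carry the minima, and the idea of dilating these trees.

The volumes of Voronoï cells were studied by Chapuy \cite{Ch} and Guitter \cite{Gu}. Recently, Sun \cite{Sun} expressed a transform of these volumes, for $g=0$ and $\delta=0$, as a sum of integrals over schemes with one mark per face. That work concerns the volumes and does not construct the metric space. Finally, our study of exceptional delays rests on the confluence of geodesics \cite{LG10,Be16,AKM}. It has an analogue in the directed landscape, where differences of passage times are locally constant almost everywhere \cite{BGH}.

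Section \ref{discrete} contains the discrete estimates. We treat uniform delays in Section \ref{secbiased} and prescribed delays in Section \ref{secfixed}. Section \ref{secvor} deals with the cells and the exceptional delays.

\section{Combinatorial tools}\label{discrete}

Here we recall the bijection, describe the shape of a large labelled map, and prove a topological lemma. Throughout, $(g,k)\ne(0,1)$ is fixed, and
\[E=6g+3k-5,\qquad V=4g+2k-3,\qquad \kappa_n=(8n/9)^{1/4}.\]
The letter $K$ denotes positive constants that may change from line to line.

\subsection{The Miermont bijection}

A delayed quadrangulation is a rooted bipartite quadrangulation $Q$ of genus $g$, with vertices $x_1,\dots,x_k$ called sources and an integer vector $\delta\in\D$, such that
\[|\delta_i-\delta_j|<d(x_i,x_j)\quad\text{and}\quad\delta_i-\delta_j\equiv d(x_i,x_j)\pmod 2\qquad(i\ne j).\]
Here $d$ is the graph distance. A labelled map is a map of genus $g$ with $k$ numbered faces and integer vertex labels $\ell$ that vary by at most $1$ along each edge. Labels are taken up to translation.

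Given a labelled map, add a vertex $x_i$ in face $i$, with label $\delta_i$ one less than the least label of that face. Translate the labels so that $\delta_1=0$. Join each corner to its \textbf{successor}, which is the next corner of the same face with a smaller label, or $x_i$ if there is none. Then erase the original edges.

\begin{theorem}[{\cite[Theorem 4]{Mi09}}]
This construction associates two delayed quadrangulations with $n$ faces, differing only by their root, to each rooted labelled map with $n$ edges. Every delayed quadrangulation is obtained exactly once. Moreover, $\ell(v)=\delta_i+d(v,x_i)$ for every vertex $v$ incident to face $i$.
\end{theorem}

Iterating the successor rule from two corners $c,c'$ that lie in an arc $A$ of the contour of a face gives the classical bound
\begin{equation}\label{stepbound}
d(c,c')\le \ell(c)+\ell(c')-2\min_A\ell+2.
\end{equation}

\subsection{Schemes and quadrilaterals}

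The \textbf{core} of a labelled map is what remains after repeatedly deleting leaves. Root the map at an oriented edge of its core. The \textbf{nodes} are the root vertex and the vertices of degree at least $3$ in the core. Replacing each path between nodes by a single edge gives the \textbf{scheme} $\s$. By Euler's formula there are finitely many schemes, and they have at most $E$ edges. Let $\mathfrak S$ be the set of those with exactly $E$ edges. They have $V$ vertices, all of degree $3$ except the root vertex, which has degree $2$.

Each edge $e$ of $\s$ has endpoints $e^-,e^+$, a length $h_e$ and two \textbf{sides}. A side $\varsigma$ of $e$ carries a forest with $h_\varsigma:=h_e$ trees and $a_\varsigma$ edges. We write $|h|=\sum_eh_e$, and we let $l$ be the labels of the nodes, normalized to vanish at the root. Given $(\s,h,a,l)$, the labelled map amounts to a free choice, for each $e$, of a labelled path with a labelled forest on each side.

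The quadrilateral with geodesic sides $\Qd_e$ is the graph obtained by applying the successor rule to the two sides of $e$ separately. At the end of each side one attaches a new path with decreasing labels, the shuttle, which receives the corners that have no successor within that side (see \cite{BM} or \cite[Section 2.1]{Mo}). Let $\hat d^e$ be its graph distance. It satisfies \eqref{stepbound} for arcs contained in a side. We use two further facts.
\begin{itemize}
\item We have $d\le\hat d^e$. Indeed, sending each shuttle to the successive successors of the first corner of the next side maps edges of $\Qd_e$ to edges of $Q$.
\item If the contour arc from a corner to its successor lies within one side of $e$, the corresponding edge of $Q$ is an edge of $\Qd_e$.
\end{itemize}

\subsection{Study of large labelled maps}

Let $\nu_n$ be the measure that gives mass $1/(2|h|Z_n)$ to each labelled map with $n$ edges rooted on its core, where
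\[Z_n=12^n\,n^{-1}(2n)^{(E-1)/2}\kappa_n^{-(2g+k-1)}.\]
A map has $2n$ oriented edges, $2|h|$ of which are in the core. So a function that does not depend on the root has sum $4nZ_n\,\nu_n[F]$ over delayed quadrangulations with $n$ faces.

The number of rooted bipartite quadrangulations of genus $g$ with $n$ faces is equivalent to $t_g\,n^{5(g-1)/2}12^n$, where $t_g$ is the constant of Bender and Canfield \cite{BC}. Let $Q_n$ be a uniform one, with $k$ independent uniform vertices $x=(x_1,\dots,x_k)$. Comparing the two counts, we get
\begin{equation}\label{count}
\nu_n[F]=(c_{g,k}+o(1))\Big(\frac2{\kappa_n}\Big)^{k-1}\E\Big[\sum_\delta F(Q_n,x,\delta)\Big],\qquad c_{g,k}=t_g\,3^{1-g-k}\,2^{(1-3g-2k)/2}.
\end{equation}
The $o(1)$ does not depend on $F$. The sum is over the admissible points of a coset of $(2\mathbb Z)^{k-1}$ in $\D$.

Set $p_h(x)=(2\pi h)^{-1/2}e^{-x^2/2h}$ and $q_h(a)=h(2\pi a^3)^{-1/2}e^{-h^2/2a}$.

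\begin{proposition}[Scaling limit of lengths, volumes and labels]\label{param}
We have $\nu_n(\s\notin\mathfrak S)\to0$. The image of $\nu_n$ by $(\s,h/\sqrt{2n},a/n,l/\kappa_n)$ converges weakly to the finite measure that has, for each $\s\in\mathfrak S$, the density
\begin{equation}\label{density}
\frac1{2|h|}\prod_e p_{h_e}(l_{e^+}-l_{e^-})\prod_\varsigma q_{h_\varsigma}(a_\varsigma)
\end{equation}
on $\{h_e>0,\ a_\varsigma>0,\ \sum a_\varsigma=1\}$. The reference measure is Lebesgue measure in $h$, in the non-root labels, and in all the $a_\varsigma$ but one.
\end{proposition}

\begin{proof}
Let $M$ be a random walk with uniform steps in $\{-1,0,1\}$, and let $T_j$ be the hitting time of $-j$ by a simple random walk. The number of labelled maps with parameters $(\s,h,a,l)$ is
\[12^n\prod_e\P(M_{h_e}=l_{e^+}-l_{e^-})\prod_\varsigma\P(T_{h_\varsigma}=2a_\varsigma+h_\varsigma).\]
After rescaling, the local limit theorems show that the factors are equivalent to $\kappa_n^{-1}p$ and $n^{-1}q$. A lattice point represents a volume $(2n)^{-E/2}n^{1-2E}\kappa_n^{1-V}$, and $E-V+1=2g+k-1$. This gives pointwise convergence to \eqref{density}. By Scheffé's lemma, it remains to prove that the total masses converge to a finite limit equal to the integral of \eqref{density}.

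Summing the second product over $a$ gives
\[\P(T_{2|h|}=2n)\le K|h|\,n^{-3/2}e^{-|h|^2/2n}.\]
Fix a spanning tree $\mathcal T$ of $\s$. The sum of the first product over $l$ is the expectation, over the label increments along $\mathcal T$, of the product of the $2g+k-1$ factors with $e\notin\mathcal T$. It is therefore at most $K\prod_{e\notin\mathcal T}h_e^{-1/2}$. It follows that a scheme with $E'$ edges has $\nu_n$-mass $O(n^{(E'-E)/2})$, which proves the first claim.

For $\s\in\mathfrak S$, the density of the rescaled vector $h$ is dominated by $Ke^{-|h|^2/K}\prod_{e\notin\mathcal T}h_e^{-1/2}$, which is integrable. For a fixed rescaled $h$, the two sums converge, after normalization, to the corresponding integrals. For the sum over $a$, this is the local limit theorem together with $q_h*q_{h'}=q_{h+h'}$. For the sum over $l$, it is the central limit theorem along $\mathcal T$ together with the uniform local limit theorem off $\mathcal T$. We conclude by dominated convergence.
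\end{proof}

\subsection{Short loops around a source}

Draw $Q$ and its labelled map on the same surface $\Sigma$. Let $\beta_i$ be the minimum of $\ell(v)-\delta_i$ over the core vertices $v$ incident to face $i$. Let $2R_i\le\infty$ be the least length of a closed walk of $Q$ based at $x_i$ that avoids the other sources and is not contractible in $\Sigma_i=\Sigma\setminus\{x_j:j\ne i\}$. Unlike $\beta_i$, the quantity $R_i$ does not depend on the delays.

\begin{lemma}\label{loops}
We have $\beta_i\le R_i$. Moreover, either $R_i\le\beta_i$, or there is $j\ne i$ such that
\[0<d(x_i,x_j)-(\delta_i-\delta_j)\le2\beta_i.\]
\end{lemma}

\begin{proof}
The face $O_i$ of the core that contains $x_i$ is an open disc in $\Sigma_i$. A non-contractible walk must leave it. It can only do so at a core vertex incident to face $i$, which lies at distance at least $\beta_i$ from $x_i$. Hence $\beta_i\le R_i$.

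Let $v$ attain the minimum defining $\beta_i$. If $v$ is incident to a face $j\ne i$, then $d(v,x_j)=\beta_i+\delta_i-\delta_j$. The second alternative then follows from the triangle inequality and admissibility.

Otherwise, take two corners of $v$ that lie in different corners of the core, and follow their successors down to $x_i$. By the minimality of $\ell(v)$, both paths stay in $O_i$ after leaving $v$. Stopped at their first common vertex, they form a simple closed curve $\gamma$. This curve meets the core only at $v$, and there is a core edge at $v$ on each side of it. It is freely homotopic in $\Sigma_i$ to a closed walk of length $2\beta_i$ based at $x_i$.

Suppose that $\gamma$ is contractible in $\Sigma_i$. Then it bounds a closed disc in $\Sigma_i$. The part of the core in this disc has at least one edge and no leaf except possibly $v$, so it contains a cycle. This cycle surrounds some face $O_j$, and $j\ne i$ because $O_i$ meets $\gamma$. Thus the disc contains $x_j$, which is absurd. Hence $R_i\le\beta_i$.
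\end{proof}

\section{Biased Brownian surfaces}\label{secbiased}

We now define continuum labelled maps and identify their quotients when the delays are left free.

\subsection{Some preliminaries}

\paragraph{Brownian surfaces.} We use the following known results.
\begin{itemize}
\item[(S1)] With distances divided by $\kappa_n$ and the uniform measure on vertices, $(Q_n,x)$ converges in law to $\bS_g$ for the marked Gromov--Hausdorff--Prokhorov (GHP) topology. See \cite{LG13,Mi13,BM}, and \cite[Section 6]{Mi09} for the marks. The limit is a geodesic space, and $\cS_0$ is homeomorphic to the sphere \cite{LGP}.
\item[(S2)] Almost surely, the image of $\mu$ by $D(x_1,\cdot)$ has no atom \cite[Section 2.3]{Ch}. Hence, for three independent uniform points, the laws of $D(x_1,x_2)$ and of $D(x_3,x_1)-D(x_3,x_2)$ have no atom.
\item[(S3)] There is a continuous surjection $p:\R/\mathbb Z\to\cS_g$ that sends Lebesgue measure to $\mu$, such that $Z=D(p(\cdot),x_1)$ vanishes at a single time and the following holds. For $r\le Z_s$, consider the image by $p$ of the first time after $s$ at which $Z$ equals $r$. These points form a geodesic $\gamma_s$ from $p(s)$ to $x_1$, and every geodesic to $x_1$ is of this form (\cite{LG10} and \cite[Proposition 23]{Be16}). For $\mu$-almost every point, the geodesic to $x_1$ is unique \cite[Theorem 3]{Mi09}.
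\end{itemize}
In particular, $\mu$ has full support.

\paragraph{The Brownian snake.} Let $\N_0$ be the excursion measure of the Brownian snake \cite{LG99}, viewed as a measure on labelled trees $\omega$ with volume $\sigma$ and least label $W_*$. The volume has density $(8\pi\sigma^3)^{-1/2}$, and $\N_0(W_*<-\lambda)=3/(2\lambda^2)$. The \textbf{dilation} $\lambda\cdot\omega$ multiplies labels by $\lambda$, lengths by $\lambda^2$ and volumes by $\lambda^4$. With $\bN=\N_0(\cdot\mid W_*=-1)$, scaling gives
\begin{equation}\label{polar}
\N_0(G)=\int_0^\infty3\lambda^{-3}\,\bN\big(G(\lambda\cdot\omega)\big)\,d\lambda.
\end{equation}
Let $Y$ be distributed as $-W_*$ under $\N_0(\cdot\mid\sigma=1)$, that is, as $D(x_1,x_2)$ in $\cS_0$. It is unbounded and has finite moments \cite{De}. Integrating over the volume gives
\[\tfrac32\,\bN(\phi(\sigma))=\N_0\big(\phi(\sigma/W_*^4);W_*<-1\big)=(2\pi)^{-1/2}\,\E\big[Y^2\phi(Y^{-4})\big].\]
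So, under $\bN$, the volume $\sigma$ has no atom, takes arbitrarily small values, and satisfies $\bN(1/\sigma)<\infty$.

\subsection{Continuum labelled maps and their quotients}

A \textbf{continuum labelled map} $\m$ consists of a scheme $\s\in\mathfrak S$ whose edges are segments of lengths $h_e$, a forest of real trees grafted along each side, and a continuous label function $W$. The forest of a side $\varsigma$ is coded by a continuous function on $[0,a_\varsigma]$, started at $0$ and stopped when it first hits $-h_\varsigma$. The excursions of this function above its running minimum code the trees.

Concatenating the intervals $[0,a_\varsigma]$ around face $i$ gives a circle $C_i$. The \textbf{volume} of $\m$ is the total length of $C=\bigsqcup_iC_i$. We write $s\sim t$ if $s,t\in C$ visit the same point of $\m$, and we regard $W$ as a function on $C$. Set
\[m_i=\min_{C_i}W,\qquad \Delta=(m_i-m_1)_{1\le i\le k}\in\D,\qquad \beta_i=b_i-m_i,\]
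where $b_i$ is the least label on the edges of $\s$ incident to face $i$.

A \textbf{step} from $s$ to $t$ is a closed arc $A$ of some $C_i$ that contains $s$ and $t$. The arc may be a point or the whole circle. The cost of the step is $W_s+W_t-2\min_AW$. A \textbf{chain} is a finite sequence of steps in which the end of each step is $\sim$-equivalent to the start of the next. Let $D(s,t)$ be the infimum of the total costs of the chains from $s$ to $t$.

\begin{definition}
The space $S(\m)$ is $C/\{D=0\}$, with the distance $D$, the image $\mu$ of Lebesgue measure, and the images $x_i$ of the minimizers of $W$ on $C_i$.
\end{definition}

Every chain from $s$ to $t$ costs at least $|W_s-W_t|$. Consequently,
\begin{equation}\label{label}
D(s,x_i)+m_i\ge W_s\quad\text{for all }s\in C,\text{ with equality if }s\in C_i.
\end{equation}

The next lemma also holds, with the same proof, for discrete labelled maps, where $C$ is the set of corners.

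\begin{lemma}[Merging steps]\label{merge}
Let $B\subset C$ be finite. Any chain can be turned into a chain with the same endpoints and no greater cost, in which at most $\#B$ steps meet $B$. The other steps are inherited from the original chain, in the same order.
\end{lemma}

\begin{proof}
Suppose that a step $A$ from $s$ to $t$ and a later step $A'$ from $s'$ to $t'$ contain the same point of $B$. Put $u=\min_AW$ and $u'=\min_{A'}W$. These two steps and those between them cost at least
\[(W_s+W_t-2u)+|W_t-W_{s'}|+(W_{s'}+W_{t'}-2u')\ge W_s+W_{t'}-2\min(u,u').\]
To check this, use $W_{s'}\ge u'$ when $u\le u'$, and $W_t\ge u$ otherwise. The right-hand side is the cost of the single step $A\cup A'$ from $s$ to $t'$. Make this replacement, and repeat until each point of $B$ lies in at most one step.
\end{proof}

We now make $\m$ random. The measure $\bB$ is defined as follows.
\begin{itemize}
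\item The scheme, the lengths and the node labels are distributed according to
\[\frac1{2|h|}\prod_ep_{h_e}(l_{e^+}-l_{e^-})\,dh\,dl,\qquad\s\in\mathfrak S,\]
with label $0$ at the root.
\item Along the edges, the labels are independent Brownian bridges.
\item Each side carries an independent Poisson measure with intensity $2\,dr\,\N_0(d\omega)$. For each atom, the tree $\omega$ is grafted at $r$ and its labels are shifted by $W(r)$.
\end{itemize}
By Itô's excursion theory, the forests are coded by stopped Brownian motions. Hence $\bB=\int_0^\infty\bB^{(v)}dv$, where under $\bB^{(v)}$ the parameters have the density \eqref{density} on $\{\sum a_\varsigma=v\}$ and the forests are coded by first-passage bridges. Counting powers shows that $\bB^{(v)}$ is $v^\theta$ times the image of $\bB^{(1)}$ by the dilation of factor $v^{1/4}$, with
\[\theta=(10g+5k-15)/4.\]
Under $\bB^{(1)}$, the vector $h$ has a density bounded by $Ke^{-2|h|^2}\prod_{e\notin\mathcal T}h_e^{-1/2}$.

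Given the labels on the scheme and $y<b_i$, the number of trees of face $i$ that go below $y$ is a Poisson variable with mean $\int3(W(r)-y)^{-2}dr$. The integral is over the sides of that face. This mean is finite, and it tends to infinity as $y\uparrow b_i$, by Lévy's modulus of continuity. So $\beta_i>0$ almost everywhere, and $m_i$ is attained in exactly one tree. By scaling, the same holds under $\bB^{(1)}$.

\subsection{The scaling limit of delayed quadrangulations}

For an edge $e$, define $\hat D^e$ on the two intervals that code its sides as we defined $D$, with two restrictions. Each step lies within one of the two intervals. The only identifications allowed are those of the tree formed by $e$ and its two forests, so the ends of a loop are kept distinct. Clearly $D\le\hat D^e$.

Consider a uniform quadrilateral whose length, two forest sizes and label increment, rescaled as in Proposition \ref{param}, converge to $h>0$, $a>0$, $a'>0$ and $l\in\R$. Its rescaled coding functions and labels converge in law, uniformly, to the first-passage bridges, Brownian bridge and snakes described above \cite{Be10}. The theorem of Bettinelli and Miermont \cite{BM} on quadrilaterals with geodesic sides states that the rescaled quadrilateral converges in law, for the GHP topology, to the quotient by $\hat D^e$ equipped with Lebesgue measure. We need these two convergences jointly.

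\begin{lemma}\label{joint}
In this setting, $\hat d^e/\kappa_n$ converges in law to $\hat D^e$, uniformly as a function of two contour times, and jointly with the coding functions and labels.
\end{lemma}

\begin{proof}
Tightness follows from \eqref{stepbound}. Any subsequential limit $\tilde D$ is a continuous pseudo-metric that is bounded by the cost of each allowed step. It also vanishes on pairs of times that visit the same point of the tree, because such pairs are approximated by corners of a common vertex, as in \cite[Proposition 3.3]{LG07}. Hence $\tilde D\le\hat D^e$.

Every vertex of the quadrilateral is within distance $1$ of a corner. Moreover, all but $O(\sqrt n)$ vertices are each matched with the two contour moves along the edge to their parent. So the quotient by $\tilde D$, with Lebesgue measure, is the GHP limit of the quadrilaterals. By \cite{BM}, the variables $\iint\arctan\tilde D$ and $\iint\arctan\hat D^e$ therefore have the same law. Since one is at most the other, they are equal. By continuity, $\tilde D=\hat D^e$.
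\end{proof}

\begin{proposition}[Scaling limit of delayed quadrangulations]\label{limit}
Divide distances and labels by $\kappa_n$. The image of $\nu_n$ by $((Q,x),\delta,\beta)$ converges weakly to the image of $\bB^{(1)}$ by $(S(\m),\Delta,\beta)$.
\end{proposition}

\begin{proof}
Normalize the measures to be probabilities. Given the parameters, the quadrilaterals are independent and uniform. By Proposition \ref{param}, Lemma \ref{joint} and Skorokhod's theorem, we may assume that the parameters, coding functions, labels and distances $\hat d^e$ all converge almost surely. Then $\delta$ and $\beta$ converge. It suffices to show that $d(s_n,t_n)/\kappa_n\to D(s,t)$ whenever corners $s_n,t_n$ converge to $s,t\in C$. Indeed, this gives uniform convergence of the distances. The sources are adjacent to corners of least label, and the measures are handled as in Lemma \ref{joint}.

For the upper bound, fix a chain from $s$ to $t$ and approximate its steps using \eqref{stepbound}. The relation $\sim$ is generated by the identifications inside each quadrilateral and by those of the ends of sides at a common node. The former cost $o(\kappa_n)$, because $d\le\hat d^e$. The latter already hold in the discrete map. Thus $\limsup d(s_n,t_n)/\kappa_n\le D(s,t)$.

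For the lower bound, take a geodesic of $Q$ from $s_n$ to $t_n$. It defines a discrete chain of no greater cost. An edge between a corner and its successor is a step of cost $1$, along the arc from the corner to the successor. A passage through $x_i$ is a step of cost $0$, along the whole contour of face $i$. Apply Lemma \ref{merge}, with $B$ the set of first corners of the $2E$ sides.

The steps that avoid $B$ are edges of quadrilaterals, and they form at most $2E+1$ subpaths of the geodesic. Cut these subpaths at the nodes, each of which is visited at most once. Every resulting piece lies in a single quadrilateral, since all the corners of a vertex other than a node belong to the sides of one edge. Therefore $d(s_n,t_n)$ is at least a sum of at most $4E+V+1$ terms. Each term is the cost of a step or a distance $\hat d^e$, and it ends at the vertex where the next term starts.

Pass to a subsequence along which the types of the terms are constant and all the corners and arcs converge. Each rescaled term has a limit at least equal to the $D$-distance between its limiting endpoints. Two corners of the same vertex are at $\hat d^e$-distance zero from each other, or else from ends of sides at a common node. So their limits are at $D$-distance zero. The triangle inequality gives $\liminf d(s_n,t_n)/\kappa_n\ge D(s,t)$.
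\end{proof}

\begin{theorem}[Uniform delays]\label{biased}
For every measurable $F\ge0$,
\[\bB^{(1)}\big[F(S(\m),\Delta)\big]=c_{g,k}\,\E\Big[\int_{\D}F(\bS_g,\delta)\,\1_{\{\delta\text{ is admissible}\}}\,d\delta\Big].\]
For $k=1$, the measure $d\delta$ is the unit mass on the single point of $\D$.
\end{theorem}

\begin{proof}
It is enough to consider $F$ bounded, continuous, and vanishing for $\delta$ outside a compact set. Apply \eqref{count} to the rescaled objects. The left-hand side converges by Proposition \ref{limit}. The right-hand side is the expectation of a uniformly bounded Riemann sum. It converges by (S1), because the boundary of the polytope of admissible delays is Lebesgue-negligible.
\end{proof}

For $(g,k)=(0,2)$ there are two schemes, each made of one loop. Up to rerooting the loop at its least label, $\bB$ is then twice the measure $\mathbf{Unic}$ of \cite{Mo}, and we recover the construction of the biased Brownian sphere.

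\section{Controlling the delays}\label{secfixed}

In this section we condition $\bB^{(1)}$ on $\{\Delta=\delta\}$ by an explicit formula, and we identify the resulting surface for every $\delta$.

\subsection{Definition of the conditioned measure}

Let $\bR$ be the measure on triples $\xi=(\m,(r_i),(\omega_i))$ under which:
\begin{itemize}
\item $\m$ is distributed according to $\bB$;
\item $r_i$ is distributed according to the length measure on the sides of face $i$;
\item $\omega_1,\dots,\omega_k$ are independent with law $\bN$.
\end{itemize}
Let $a$ be the volume of $\m$ and $\sigma_i$ that of $\omega_i$, and put $u_i=W(r_i)-m_i>0$. For $\lambda\in(0,\infty)^k$, let $\xi^\lambda$ be the map obtained from $\m$ by grafting $\lambda_i\cdot\omega_i$ at $r_i$, for each $i$. The new tree carries the minimum of face $i$ when $\lambda_i>u_i$. The Mecke formula, applied to the trees that carry the minima, and \eqref{polar} give
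\begin{equation}\label{palm}
\bB[G]=\bR\Big[\int G(\xi^\lambda)\prod_{i=1}^k6\lambda_i^{-3}\,\1_{\{\lambda_i>u_i\}}\,d\lambda_i\Big].
\end{equation}

\begin{definition}
Fix $\delta\in\D$. If $a<1$, let $t$ be the unique real number such that
\begin{equation}\label{solve}
a+\sum_{i=1}^k\big(t+W(r_i)-\delta_i\big)_+^4\,\sigma_i=1,
\end{equation}
and set $\lambda_i=t+W(r_i)-\delta_i$. We define
\[\bB_\delta[G]=\bR\big[J\,G(\xi^\lambda)\big],\qquad J=\frac{\prod_i6\lambda_i^{-3}}{4\sum_i\lambda_i^3\sigma_i}\,\1_{\{a<1,\ \lambda_i>u_i\text{ for all }i\}}.\]
\end{definition}

When $J>0$, the map $\xi^\lambda$ has volume $1$ and its face minima are $\delta_i-t$. So $\Delta=\delta$ under $\bB_\delta$.

\begin{lemma}[Disintegration with respect to the delays]\label{disint}
We have $\bB^{(1)}=\int_\D\bB_\delta\,d\delta$.
\end{lemma}

\begin{proof}
Define $\bB_\delta^{(v)}$ in the same way, with $v$ in place of $1$. In \eqref{palm}, change variables from $\lambda$ to $(t,\delta)$, which has Jacobian $1$. Then replace $t$ by the total volume $v$, whose derivative in $t$ is $4\sum\lambda_i^3\sigma_i$. This gives $\bB=\iint\bB_\delta^{(v)}d\delta\,dv$, so that $\bB^{(v)}=\int\bB^{(v)}_\delta d\delta$ for almost every $v$.

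Under a dilation, the four ingredients $\bB$, $\prod dr_i$, $J$ and $d\delta$ are homogeneous, with degrees $4\theta+4$, $2k$, $-3k-3$ and $k-1$. These degrees add up to $4\theta$. Both sides therefore scale in the same way, and the equality holds for every $v$.
\end{proof}

\subsection{Link with the unbiased Brownian surface}

We need two lemmas. For the first, let $\xi^{\lambda_0,\lambda}$ be defined as $\xi^\lambda$, after dilating $\m$ by $\lambda_0$.

\begin{lemma}[Continuity under dilations]\label{cont}
For fixed $\xi$, the space $S(\xi^{\lambda_0,\lambda})$ is a continuous function of $(\lambda_0,\lambda)$ on $\{\lambda_i>\lambda_0u_i>0\text{ for all }i\}$, for the marked GHP topology.
\end{lemma}

\begin{proof}
Take two values $(\lambda_0,\lambda)$ and $(\lambda_0',\lambda')$, with labels $W,W'$ and distances $D,D'$. Let $B$ be the set of the $2k$ endpoints of the contour intervals of the added trees. Identify the two contours linearly on each component of $C\setminus B$. This preserves $\sim$ and the minimizers.

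The cost of a step that avoids $B$ is multiplied by one of the ratios $\lambda_i'/\lambda_i$, $0\le i\le k$. The cost of any other step changes by at most $4\|W-W'\|_\infty$. By Lemma \ref{merge},
\[D'\le\max\Big(1,\max_{0\le i\le k}\lambda_i'/\lambda_i\Big)D+8k\,\|W-W'\|_\infty,\]
and the symmetric bound also holds. So $D'\to D$ uniformly as $(\lambda_0',\lambda')\to(\lambda_0,\lambda)$. The measures converge in total variation.
\end{proof}

The second lemma prevents a loss of mass. The point is that the bound is proportional to $|O|$, however small $O$ is.

\begin{lemma}[Uniform non-degeneracy]\label{nondeg}
Fix $\delta^0\in\D$ and $\varepsilon>0$. For every small enough $\rho>0$, and every open ball $O\subset\D$ centred at $\delta^0$ with radius at most $\rho$,
\[\bB^{(1)}\big(\min_i\beta_i<\rho,\ \Delta\in O\big)\le\varepsilon|O|.\]
\end{lemma}

\begin{proof}
We first show that, in the uniform quadrangulation $(Q_n,x)$,
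\begin{equation}\label{noloop}
\lim_{\rho\to0}\limsup_{n\to\infty}\P(R_i<\rho\kappa_n)=0.
\end{equation}
If the mutual distances of the sources exceed $\eta\kappa_n$, there are at least $(\eta\kappa_n)^{k-1}/K$ admissible delays for large $n$. For each of them $\beta_i\le R_i$, by Lemma \ref{loops}. Thus \eqref{count}, (S1) and Proposition \ref{limit} give
\[\limsup_n\P(R_i<\rho\kappa_n)\le\P\big(\min_{j\ne j'}D(x_j,x_{j'})\le\eta\big)+K\eta^{1-k}\,\bB^{(1)}(\beta_i\le\rho).\]
The measure $\bB^{(1)}$ is finite and $\beta_i>0$ almost everywhere. Letting $\rho\to0$ and then $\eta\to0$ proves \eqref{noloop}.

Now suppose that a delayed quadrangulation satisfies $\delta/\kappa_n\in O$ and $\beta_i<\rho\kappa_n$. By Lemma \ref{loops}, either $R_i<\rho\kappa_n$, or $|d(x_i,x_j)/\kappa_n-(\delta_i^0-\delta_j^0)|\le4\rho$ for some $j\neq i$. Neither condition involves $\delta$. For a given $(Q,x)$, there are at most $(1+o(1))(\kappa_n/2)^{k-1}|O|$ choices of $\delta$.

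The event in the statement is an open condition on $(\Delta,\beta)$. By \eqref{count} and Proposition \ref{limit}, its measure is therefore at most
\[c_{g,k}|O|\Big(\sum_i\limsup_n\P(R_i<\rho\kappa_n)+\sum_{i\ne j}\P\big(|D(x_i,x_j)-(\delta_i^0-\delta_j^0)|\le4\rho\big)\Big).\]
The quantity in parentheses does not depend on $O$. It tends to $0$ with $\rho$, by \eqref{noloop} and (S2).
\end{proof}

\begin{theorem}[Prescribed delays]\label{fixed}
For every $(g,k)\neq(0,1)$, every $\delta\in\D$ and every measurable $F\ge0$,
\[\bB_\delta\big[F(S(\m))\big]=c_{g,k}\,\E\big[F(\bS_g)\,\1_{\{\delta\text{ is admissible}\}}\big].\]
In particular, $\bB_0/c_{g,k}$ is a probability measure, under which $S(\m)$ is the standard Brownian surface of genus $g$ with $k$ independent uniform points.
\end{theorem}

\begin{proof}
We may assume that $F$ is continuous with values in $[0,1]$. Let $\phi(\delta)$ be the right-hand side. It is continuous in $\delta$, by (S2).

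Fix a continuous non-decreasing function $\chi$ that equals $0$ on $[0,1/2]$ and $1$ on $[1,\infty)$. Set $\chi_\rho=\prod_i\chi(\lambda_i/\rho)$. This is a function of the map $\xi^\lambda$, because $\lambda_i$ is the drop in label from the root of the tree that carries the minimum of face $i$ to that minimum. In particular $\lambda_i\ge\beta_i(\xi^\lambda)$. Put
\[\phi_\rho(\delta)=\bR\big[J\,\chi_\rho\,F(S(\xi^\lambda))\big].\]

We claim that $\phi_\rho$ is continuous. The solution $t$ of \eqref{solve} is continuous in $\delta$. By Lemma \ref{cont}, so is the integrand, except where $\lambda_i=u_i$ for some $i$. For fixed $\delta$, this equality determines $t$ from $(\m,r_i)$, and then \eqref{solve} determines $\sigma_i$ from the other variables. Since $\sigma_i$ has no atom, this is an $\bR$-negligible event.

Next, $J\chi_\rho\le K\rho^{-3k-3}\sigma_1^{-1}\1_{\{a<1\}}$ for all $\delta$. The sides of a face have total length at most $2|h|$, so
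\[\bR\big[\sigma_1^{-1};a<1\big]\le\bN(1/\sigma)\;\bB^{(1)}\big[(2|h|)^k\big]\int_0^1a^{\theta+k/2}\,da.\]
This is finite, because $\theta+k/2=(10g+7k-15)/4\ge-1/4$. The claim follows by dominated convergence.

Fix $\delta^0$ and $\varepsilon$, and take $\rho$ and $O$ as in Lemma \ref{nondeg}. By Theorem \ref{biased} and Lemma \ref{disint},
\[\int_O(\phi-\phi_\rho)\,d\delta=\bB^{(1)}\big[(1-\chi_\rho)F(S(\m));\Delta\in O\big]\in\big[0,\varepsilon|O|\big].\]
Shrinking $O$ and using continuity, we get $0\le\phi(\delta^0)-\phi_\rho(\delta^0)\le\varepsilon$ for all small $\rho$. As $\rho\downarrow0$, the quantity $\phi_\rho(\delta^0)$ increases to $\bB_{\delta^0}[F(S(\m))]$. Since $\varepsilon$ is arbitrary, the theorem follows.
\end{proof}

\subsection{Two points at a fixed distance}

Take $(g,k)=(0,2)$, and let $b$ be the least label on the cycle. A chain from $C_1$ to $C_2$ passes through a point of the cycle. So \eqref{label} gives $D(x_1,x_2)=(b-m_1)+(b-m_2)$. We now prescribe both terms, and the volume.

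Define $\bR^{(1)}$ as $\bR$, with $\bB^{(1)}$ in place of $\bB$, and put $e_i=W(r_i)-b$. Given $y\in(0,\infty)^2$, set for $a>0$
\[\lambda_i=y_i+a^{1/4}e_i,\qquad v(a)=a+\lambda_1^4\sigma_1+\lambda_2^4\sigma_2.\]
The function $v$ is increasing. If $y_1^4\sigma_1+y_2^4\sigma_2<1$, let $a$ solve $v(a)=1$, and put
\[J'=\frac{36\,a^{-1/4}}{\lambda_1^3\lambda_2^3\,v'(a)}\,\1_{\{\lambda_i>a^{1/4}u_i,\ i=1,2\}}.\]
Otherwise put $J'=0$. Define $\bB^y[G]=\bR^{(1)}\big[J'\,G(\xi^{a^{1/4},\lambda})\big]$. Under this measure the volume is $1$, the distance $D(x_1,x_2)$ is $y_1+y_2$, and the delay $\Delta_2$ is $y_1-y_2$.

\begin{theorem}[Prescribed distance, delay and volume]\label{distance}
For every $y$, the measure $\bB^y$ is finite and non-zero. After normalization, the law of $S(\m)$ under $\bB^y$ depends only on $y_1+y_2$. These laws form a weakly continuous version of the conditional law of $\bS_0$ given $D(x_1,x_2)=y_1+y_2$.
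\end{theorem}

\begin{proof}
The measure $\bR$ is the image of $a^{-5/4}\cdot a\,da\,\bR^{(1)}$ under dilation of $(\m,r_1,r_2)$ by $a^{1/4}$. In \eqref{palm}, change variables from $(\lambda,a)$ to $(y,v)$. As in Lemma \ref{disint}, this gives $\bB^{(1)}=\int\bB^y\,dy$.

Let $F$ be bounded and continuous. Since $v'(a)\ge\max(1,a^{-3/4}\lambda_1^3e_1\sigma_1)$, we have $v'(a)\ge a^{-1/4}\lambda_1(e_1\sigma_1)^{1/3}$. Hence $J'\le K(e_1\sigma_1)^{-1/3}$, locally uniformly in $y$. This bound is $\bR^{(1)}$-integrable. Indeed, by Vervaat's transform, $e_1/\sqrt{|h|}$ is distributed as a normalized Brownian excursion at a uniform time, with density $4xe^{-2x^2}$.

The events $\{\lambda_i=a^{1/4}u_i\}$ and $\{y_1^4\sigma_1+y_2^4\sigma_2=1\}$ are negligible, because $\sigma_1$ has no atom. By Lemma \ref{cont} and dominated convergence, $\bB^y[F(S(\m))]$ is finite and continuous in $y$. Moreover $J'>0$ when $u_i<y_i$ for both $i$ and $y_1^4\sigma_1+y_2^4\sigma_2<1$. This event has positive measure, since Gaussian measures charge small balls and the $\sigma_i$ can be arbitrarily small.

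Finally, put $r=y_1+y_2$ and $\delta=y_1-y_2$. Theorem \ref{biased} reads
\[\tfrac12\,\bB^y[F(S(\m))]\,dr\,d\delta=c_{0,2}\,\E\big[F(\bS_0);D(x_1,x_2)\in dr\big]\,\1_{\{|\delta|<r\}}\,d\delta.\]
The continuous density on the left therefore does not depend on $\delta$, and the theorem follows.
\end{proof}

\section{Application: delayed Voronoï cells}\label{secvor}

We first study the cells of two points for all delays simultaneously. We then use the result to identify the faces of $\m$.

\subsection{Exceptional delays}

Let $g\geq0$, and set $f=D(\cdot,x_1)-D(\cdot,x_2)$ and $I=(-D(x_1,x_2),D(x_1,x_2))$. The two cells with delay $\delta\in I$ are $\{f\le\delta\}$ and $\{f\ge\delta\}$. By the triangle inequality, $f$ is non-increasing along geodesics to $x_1$, and non-decreasing along geodesics to $x_2$.

\begin{lemma}\label{plateau}
Almost surely, if $f$ is equal to a constant $\delta$ on a non-trivial segment of a geodesic to $x_1$ or to $x_2$, then $\{f=\delta\}$ has non-empty interior.
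\end{lemma}

\begin{proof}
We start with a standard form of confluence. Let $z_0,z_1,z_2$ be distinct points, met in this order by a geodesic to $x_1$. We claim that every point close enough to $z_1$ has a geodesic to $x_1$ through $z_2$.

In the notation of (S3), the geodesics $\gamma_s$ and $\gamma_{s'}$ coincide below the minimum of $Z$ on any arc that contains $s$ and $s'$. Our geodesic from $z_0$ is some $\gamma_s$, so $\gamma_{s'}$ passes through $z_1$ for all $s'$ near $s$. We can choose $s'$ so that $p(s')$ has a unique geodesic to $x_1$. Hence $z_1$ has a unique geodesic to $x_1$. Now suppose that $p(s_n)\to z_1$. Along a subsequence $s_n\to s_\infty$, and $\gamma_{s_\infty}$ is the geodesic from $z_1$. It passes through $z_2$, and so does $\gamma_{s_n}$ for large $n$. This proves the claim, which also holds for $x_2$.

Suppose now, without loss of generality, that $f=\delta$ between $z_0$ and $z_2$ on a geodesic to $x_1$. Then $D(z_0,x_2)=D(z_0,z_2)+D(z_2,x_2)$, so the same segment also starts a geodesic to $x_2$. Every point $z$ near $z_1$ thus has geodesics to both $x_1$ and $x_2$ through $z_2$. Therefore $f(z)=f(z_2)=\delta$.
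\end{proof}

\begin{theorem}[Exceptional delays]\label{exceptional}
Let $\cE=\{\delta\in I:\mu(f=\delta)>0\}$. For each fixed $\delta$, we have $\P(\delta\in\cE)=0$. Almost surely, the following statements hold.
\begin{enumerate}
\item The set $\cE$ is countable and dense in $I$, and $\sum_{\delta\in\cE}\mu(f=\delta)=1$.
\item For every $\delta\in\cE$, the set $\{f=\delta\}$ has non-empty interior. Its boundary cuts the surface into at least three components.
\item For every $\delta\in I\setminus\cE$, the set $\{f=\delta\}$ is the common boundary of the two connected open sets $\{f<\delta\}$ and $\{f>\delta\}$. If $g=0$, it is a Jordan curve.
\end{enumerate}
\end{theorem}

\begin{proof}
By (S2), $\E[\mu(f=\delta)]=0$ for each fixed $\delta$. This is the first assertion.

Let $x_3$ be a third uniform point, and apply (S3) with $x_3$ as the distinguished point. The function $Z$ vanishes only once, so it is positive on one of the two arcs between preimages of $x_1$ and $x_2$. Hence there are geodesics from $x_3$ to $x_1$ and to $x_2$ that share an initial segment. On this segment $f$ is constant, so $\{f=f(x_3)\}$ has non-empty interior by Lemma \ref{plateau}.

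The shared segment also shows that $D(x_1,x_2)<D(x_1,x_3)+D(x_3,x_2)$. By exchangeability, all three triangle inequalities are strict, and so $f(x_3)\in I$.

Let $\cE'$ be the set of $\delta\in I$ whose level set has non-empty interior. We have shown that $\mu(f\in\cE')=1$, which implies $\cE\subset\cE'$. The reverse inclusion holds because $\mu$ has full support. The set $\cE$ is countable since $\mu$ is finite. It is dense because the preimage by $f$ of any open subinterval of $I$ is a non-empty open set, and so has positive volume. This proves (1). For (2), note that the complement of the boundary of $\{f=\delta\}$ is the disjoint union of three non-empty open sets: $\{f<\delta\}$, $\{f>\delta\}$ and the interior of $\{f=\delta\}$.

Let $\delta\in I\setminus\cE$. By the monotonicity of $f$ along geodesics, $\{f<\delta\}$ and $\{f>\delta\}$ are path-connected. Take $z$ with $f(z)=\delta$. By Lemma \ref{plateau}, a geodesic from $z$ to $x_1$ lies in $\{f<\delta\}$ apart from its starting point. Likewise, a geodesic from $z$ to $x_2$ lies in $\{f>\delta\}$ apart from its starting point. So the closed set $\{f=\delta\}$ has exactly two complementary components, and each of its points is accessible from both by an arc. In the sphere, such a set is a Jordan curve, by Schoenflies' converse of the Jordan curve theorem \cite[Chapter VI]{Ne}.
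\end{proof}

\subsection{Faces and cells}

We return to general $(g,k)$. Let $\pi:C\to S(\m)$ be the canonical projection.

\begin{theorem}[The faces are the cells]\label{cells}
Fix $\delta\in\D$. The following holds $\bB_\delta$-almost everywhere, for each $i$. We have $\pi(C_i)=\Theta_i$, and $\mu(\Theta_i)$ is the length of $C_i$. The set $\Theta_i\cap\bigcup_{j\ne i}\Theta_j$ is the image of the closed edges of the scheme that have face $i$ on exactly one side.
\end{theorem}

\begin{proof}
Since $\Delta=\delta$, \eqref{label} shows that $\pi(C_j)\subset\Theta_j$ for every $j$. A point that belongs to no $\Theta_j$ with $j\ne i$ therefore lies in $\pi(C_i)$.

By Theorem \ref{fixed}, almost sure properties of $\bS_g$ hold for $S(\m)$, and $\delta$ is admissible. In particular, for $j\neq i$, the delay $\delta_j-\delta_i$ is not exceptional for the pair $(x_i,x_j)$. Let $z\in\Theta_i\setminus\{x_i\}$. By Lemma \ref{plateau}, a geodesic from $z$ to $x_i$ satisfies $D(\cdot,x_i)+\delta_i<D(\cdot,x_j)+\delta_j$ for all $j\neq i$, except possibly at $z$. Apart from $z$, it thus lies in the compact set $\pi(C_i)$, and so $z\in\pi(C_i)$. The overlaps of the cells have zero volume, which gives the statement about $\mu(\Theta_i)$.

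An edge that separates face $i$ from face $j\neq i$ is sent into $\Theta_i\cap\Theta_j$. Conversely, suppose that $\pi(s)=\pi(t)$, with $s\in C_i$ and $t\in C_j$. There are chains of arbitrarily small cost from $s$ to $t$. Each of them leaves $C_i$ at a point of a closed edge that has face $i$ on exactly one side. The image of these edges is compact, so it contains $\pi(s)$.
\end{proof}

\section{Discussions and remarks}

\subsection{About the volumes of the cells}

When the delays are uniform, the law of the volumes can be read from \eqref{density}. Let $L_i$ be the total length of the sides of face $i$. Integrating the node labels with the matrix-tree theorem shows that, under $\bB^{(1)}$, the lengths and the volumes $v_i=\mu(\Theta_i)$ have, on each scheme, a joint density proportional to
\[\frac1{|h|}\Big(\sum_{\mathcal T}\prod_{e\notin\mathcal T}h_e\Big)^{-1/2}\prod_{i=1}^kq_{L_i}(v_i),\]
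where the sum is over spanning trees and the constant does not depend on the scheme. For $(g,k)=(0,2)$, this gives the Beta$(1/4,1/4)$ law found in \cite{Mo}. We make no claim here about the law of the volumes under $\bB_0$, which is the subject of Chapuy's conjecture \cite{Ch}.

\subsection{About the inverse construction}

Our theorems go from the labelled map to the surface. We have not shown that the surface and the delays determine the labelled map, up to rerooting and orientation, nor that the scheme is embedded injectively. We have also not determined the law of the masses $(\mu(f=\delta))_{\delta\in\cE}$, which are the jumps of the strictly increasing pure-jump function $\delta\mapsto\mu(f\le\delta)$ on $I$.

\end{document}
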